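# The exact strong functional representation lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, for every value $I$ of the mutual information, the best possible bound in the strong functional representation lemma. In nats it is
$$\Phi(I)=\inf_{0<\alpha<1}\frac{I+\ln\Gamma(1-\alpha)}{\alpha}-\gamma .$$
We also determine the optimal constant in Li's layered-entropy form of the lemma, $\Lambda(Y|S)\le I+c$. It is $0.7849\ldots$ bits, where the previous upper bound was $1.29$ bits. Finally, we show that the optimal constant term as $I\to\infty$ is unchanged when the prefix code may not depend on the common randomness.

## 1. Setting and results

Information is in nats unless bits are specified. We write $\gamma$ for Euler's constant, $\psi=\Gamma'/\Gamma$, and $\ln_+=\max(\ln,0)$.

Let $X,Y$ take values in Polish spaces, with $I=I(X;Y)<\infty$. Let $r$ be the density of $P_{XY}$ with respect to $P_X\times P_Y$.

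The *discrete layered entropy* [1] of a probability mass function with sorted masses $p_1\ge p_2\ge\cdots$ is
$$\Lambda(p)=\sum_i p_i\beta_i,\qquad \beta_i=i\ln i-(i-1)\ln(i-1)=\int_{i-1}^i\ln(ez)\,dz .$$
Put $\Lambda(Y|S)=\mathbb E\,\Lambda(P_{Y|S})$. Following [1], define
$$\Lambda_{\rm n}^*=\inf\Lambda(Y|S),\qquad H_{\rm c}^*=\inf H(Y|S),\qquad H_{\rm u}^*=\inf H(K).$$
The infima are over $S$ independent of $X$. The last is also over discrete $K$ such that $Y$ is a function of $(K,S)$.

These quantities approximate the cost of one-shot channel simulation with non-prefix, conditional prefix and unconditional prefix codes, respectively. They satisfy $\Lambda_{\rm n}^*\le H_{\rm c}^*\le H_{\rm u}^*$. In all our constructions $Y$ is a function of $(X,S)$. Our lower bounds do not assume this.

### Previous results

The bound $H_{\rm c}^*\le I+\ln(I+1)+O(1)$ comes from the work of Harsha, Jain, McAllester and Radhakrishnan [5], Braverman and Garg [6], and Li and El Gamal [7]. The main theorem of Li [1] gives
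$$\Lambda_{\rm n}^*<I+1.29,\qquad H_{\rm u}^*<I+\log_2(I+3.4)+1\qquad\text{(bits)},$$
and also $H_{\rm u}^*<I+\log_2(I+5.22)+0.76$ bits. That paper asks for the best bound on $H_{\rm c}^*$ as a function of $I$. It also asks for the value of $c_{\rm n}^*=\sup(\Lambda_{\rm n}^*-I)$, and shows that $c_{\rm n}^*>0.086$ bits.

Flamich, Hill, Alajaji and Linder [3, 4] bound $H_{\rm c}^*$ to within one nat by the functional information. They deduce $H_{\rm c}^*\le I+\log_2(I+1)+2.45$ bits.

The strongest previous bounds on $H_{\rm c}^*$ in terms of $I$ that I know of are those of Li [2], from November 2026. His results give
$$H_{\rm c}^*-\ln(H_{\rm c}^*+1)\le I+1-\gamma, \tag{1}$$
and hence the bounds $I+\log_2(I+2)+1$ and $I+\log_2(I+4)+0.24$ in bits. For $I>2$ he constructs channels with
$$H_{\rm c}^*>I+\ln I+1-\gamma-12(\ln I)^2/I .$$
This identifies the constant term as $I\to\infty$. Combined with [1], it also gives $c_{\rm n}^*\ge 1-\gamma$, which is about $0.61$ bits.

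### New results

**Theorem 1.** For every $X,Y$, the Poisson functional representation satisfies
$$H(Y|S)\le\Phi(I):=\inf_{0<\alpha<1}\frac{I+\ln\Gamma(1-\alpha)}{\alpha}-\gamma .$$
For every $I\ge0$, the supremum of $H_{\rm c}^*$ over finite-alphabet pairs with $I(X;Y)=I$ equals $\Phi(I)$. Moreover,
$$\Phi(I)=\pi\sqrt{I/3}+O(I)\qquad (I\to0), \tag{2}$$
$$\Phi(I)=I+\ln I+1-\gamma+\frac{\ln I+1-\gamma}{I}+O\Big(\frac{\ln^2I}{I^2}\Big)\qquad(I\to\infty), \tag{3}$$
and every pair satisfies
$$H_{\rm c}^*<I+\log_2(I+1)+0.82\qquad\text{(bits)}. \tag{4}$$

Thus no bound depending only on $I$ can improve on $\Phi$ at any value of $I$. For example, at $I=0.5906\ldots$ bits the exact worst case is $2$ bits, while (1) gives about $2.73$ bits. As $I\to0$, the bound (1) tends to about $1.76$ bits, while $\Phi$ tends to $0$.

For the second theorem, let $u=1.75078\ldots$ be the positive root of $e^u=1+eu$, and put
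$$\operatorname{Ein}(x)=\int_0^x\frac{1-e^{-z}}z\,dz,\qquad c=u-\operatorname{Ein}(u)\approx0.5441\text{ nats}.$$
In bits, $c=0.7849\ldots$.

**Theorem 2.** For every $X,Y$ there is $S$ independent of $X$ such that $Y$ is a function of $(X,S)$ and
$$\Lambda(Y|S)\le I+c .$$
The constant is optimal even for finite alphabets. That is, $c_{\rm n}^*=c$.

**Theorem 3.** For all $\lambda>1$ and $0<\varepsilon\le1$, with $\zeta$ the Riemann zeta function,
$$H_{\rm u}^*\le\lambda(I+\varepsilon-\gamma)+\ln\big(\varepsilon^{-\lambda}+\zeta(\lambda)\big). \tag{5}$$
Consequently the worst case of $H_{\rm u}^*$ at mutual information $I$ is $I+\ln I+1-\gamma+O(I^{-1/2})$ as $I\to\infty$. Also, for every pair, $H_{\rm u}^*<I+\log_2(I+2.9)+0.5$ in bits.

Theorem 3 lowers the constant term for unconditional prefix codes from $0.76$ bits to the optimal $0.081\ldots$ bits. We do not determine the exact worst cases of $H_{\rm u}^*$ and $\Lambda_{\rm n}^*$ at each fixed $I$.

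## 2. Test channels

Both of our lower bounds use a weighted variant of the random-subset channels in [2].

Let $R>0$ take finitely many values. Let $X=(R_1,\dots,R_n)$ consist of independent copies of $R$, and put $\bar R=n^{-1}\sum_yR_y$. Define
$$\mathbb P(Y=y\mid X)=\frac{R_y}{n\bar R},\qquad y=1,\dots,n .$$
Then $Y$ is uniform, so the mutual information is
$$I_n=\mathbb E\ln R_Y-\mathbb E\ln\bar R=\mathbb E\big[(R_1/\bar R)\ln(R_1/\bar R)\big].$$
The law of large numbers and bounded convergence give
$$\mathbb E\ln\bar R\to\ln\mathbb ER,\qquad I_n\to\frac{\mathbb E[R\ln R]}{\mathbb ER}-\ln\mathbb ER. \tag{6}$$

Let $S$ be independent of $X$, let $\ell_y(S)\in[0,\infty]$ be any costs, and let $\lambda>0$. Bounding $\lambda\ln R_Y-\ell_Y(S)$ by the maximum over $y$ gives
$$\mathbb E\,\ell_Y(S)\ge\lambda\big(I_n+\mathbb E\ln\bar R\big)-\mathbb E\max_{y\le n}\big(\lambda\ln R_y-\ell_y(S)\big). \tag{7}$$
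In the last expectation, the $R_y$ remain independent copies of $R$ given $S$.

## 3. Proof of Theorem 1

Let $W$ denote a standard exponential variable. Recall that $\mathbb E\ln W=-\gamma$ and $\mathbb EW^{-\alpha}=\Gamma(1-\alpha)$.

The function $g(\alpha)=\ln\Gamma(1-\alpha)$ is strictly convex on $[0,1)$, with $g(0)=0$ and $g'(0)=\gamma$. The quantity $I_\alpha=\alpha g'(\alpha)-g(\alpha)$ increases continuously from $0$ to $\infty$. The derivative of $(I+g(\alpha))/\alpha$ is $(I_\alpha-I)/\alpha^2$. Hence $\Phi$ is continuous, $\Phi(0)=0$, and
$$\Phi(I_\alpha)=\frac{I_\alpha+g(\alpha)}\alpha-\gamma=\psi(1)-\psi(1-\alpha). \tag{8}$$

### Upper bound

We use the Poisson functional representation [7]. Let $T_1<T_2<\cdots$ be a unit-rate Poisson process, and let $Y_1,Y_2,\dots$ be i.i.d. with law $P_Y$. Take these independent of each other and of $X$. Put
$$S=(Y_i,T_i)_{i\ge1},\qquad K=\arg\min_i T_i/r(X,Y_i).$$
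Given $X=x$, the mapping theorem shows that the points $(Y_i,T_i/r(x,Y_i))$ with $r(x,Y_i)>0$ form a Poisson process of intensity $P_{Y|X=x}\times\mathrm{Leb}$. So $Y:=Y_K$ has the required conditional law, and $T_K/r(X,Y_K)$ is standard exponential. In particular,
$$\mathbb E\ln T_K=I-\gamma. \tag{9}$$

Fix $\alpha\in(0,1)$. We code $K$ with the Poisson–Dirichlet weights [8]
$$q_i=T_i^{-1/\alpha}/Z,\qquad Z=\sum_jT_j^{-1/\alpha}<\infty\quad\text{a.s.}$$
These weights are functions of $S$. Take $W$ independent of $Z$. The Laplace functional of the Poisson process gives
$$\mathbb P(W/Z>s)=\mathbb Ee^{-sZ}=\exp\Big(-\int_0^\infty\big(1-e^{-st^{-1/\alpha}}\big)dt\Big)=e^{-\Gamma(1-\alpha)s^\alpha}.$$
Thus $\Gamma(1-\alpha)(W/Z)^\alpha$ is standard exponential. Taking expected logarithms,
$$\mathbb E\ln Z=\frac{g(\alpha)+\gamma}{\alpha}-\gamma. \tag{10}$$
Entropy is at most cross-entropy, so (9) and (10) yield
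$$H(Y|S)\le H(K|S)\le\mathbb E[-\ln q_K]=\frac{I-\gamma}\alpha+\mathbb E\ln Z=\frac{I+g(\alpha)}\alpha-\gamma .$$
The representation does not depend on $\alpha$, so $H(Y|S)\le\Phi(I)$.

### Lower bound

We use the classical max-stability of the Gumbel variable $\xi=-\ln W$. For independent copies $\xi_y=-\ln W_y$ and any probability vector $q$, the variable $\min_yW_y/q_y$ is standard exponential. Therefore
$$\mathbb E\max_y(\xi_y+\ln q_y)=\gamma .$$

To obtain finite alphabets, let $\mathcal F_j$ be increasing finite $\sigma$-fields that generate $\sigma(\xi)$, and put $\xi^{(j)}=\mathbb E[\xi\mid\mathcal F_j]$. For independent copies of $\xi^{(j)}$, conditional Jensen gives
$$\mathbb E\max_y(\xi^{(j)}_y+\ln q_y)\le\gamma\qquad\text{for every }q. \tag{11}$$

Take the test channel with $R=e^{\alpha\xi^{(j)}}$. Apply (7) with $\lambda=1/\alpha$ and $\ell_y(S)=-\ln\mathbb P(Y=y\mid S)$, and use (11) conditionally on $S$. This gives
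$$H_{\rm c}^*\ge\frac{I_n+\mathbb E\ln\bar R}{\alpha}-\gamma. \tag{12}$$

As $j\to\infty$, $\xi^{(j)}\to\xi$ almost surely. For $\alpha<\alpha'<1$, Jensen gives $\mathbb Ee^{\alpha'\xi^{(j)}}\le\Gamma(1-\alpha')$, so $R$ and $R\ln R$ are uniformly integrable in $j$. Hence
$$\ln\mathbb ER\to g(\alpha),\qquad \mathbb E[R\ln R]/\mathbb ER\to\alpha g'(\alpha).$$
Let $n\to\infty$ and then $j\to\infty$. By (6) and (8), the mutual information tends to $I_\alpha$ and the right side of (12) tends to $\Phi(I_\alpha)$.

It remains to reach a prescribed $I>0$ exactly. Choose $\alpha$ with $I_\alpha<I$, and a channel as above with $I_n<I$. As in [2], append to both $X$ and $Y$ the same independent finite-valued variable of entropy $I-I_n$. The mutual information becomes $I$, and $H_{\rm c}^*$ does not decrease. Letting $I_\alpha\uparrow I$ proves the lower bound. The case $I=0$ is trivial.

### Expansions and the bound (4)

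As $\alpha\to0$, we have $g(\alpha)=\gamma\alpha+\pi^2\alpha^2/12+O(\alpha^3)$. So $I_\alpha=\pi^2\alpha^2/12+O(\alpha^3)$ and $\Phi(I_\alpha)=\pi^2\alpha/6+O(\alpha^2)$. This gives (2).

With $\varepsilon=1-\alpha\to0$, (8) gives $\Phi=1/\varepsilon+O(\varepsilon)$ and
$$\Phi-I=\ln(1/\varepsilon)+1-\gamma+\ln\Gamma(1+\varepsilon)-\varepsilon\psi(1+\varepsilon).$$
Thus $\Phi=I+\ln\Phi+1-\gamma+O(\Phi^{-2})$, and iteration gives (3).

For (4), work in bits. Choose an integer $k\ge0$ with $2^k\le I+1\le2^{k+1}$, and put $x=2^{-k}$ and $\alpha=1/(1+x)$. The convex function $xI-\log_2(I+1)$ equals $1-x-k$ at both ends of this range. Hence
$$H_{\rm c}^*-I-\log_2(I+1)\le1-x-k+(1+x)\log_2\Gamma\Big(\frac x{1+x}\Big)-\gamma\log_2e .$$
For $k=0$ and $k=1$, the right side is $0.8187\ldots$ and $0.7997\ldots$, respectively. For $k\ge2$, use $\Gamma(z)\le1/z$ on $(0,1]$ and $(k-1)x\le\frac14$. The right side is then at most
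$$\tfrac54+\tfrac54\log_2\tfrac54-\gamma\log_2e=0.8196\ldots.\qquad\blacksquare$$

## 4. From maxima to exact sampling

The next lemma reduces the upper bounds in Theorems 2 and 3 to inequalities about a single real random variable. Call a random variable *admissible* if it takes values in a compact subinterval of $(0,\infty)$.

**Lemma 4.** Let $0\le\ell_1\le\ell_2\le\cdots\to\infty$ and $\lambda>0$. Suppose that for every admissible $R$, with independent copies $R_i$,
$$\mathbb E\max_i(\lambda\ln R_i-\ell_i)\ge\lambda\ln\mathbb ER-C. \tag{13}$$
Let $S=(U,Y_1,Y_2,\dots)$, where $U$ is uniform on $[0,1]$, each $Y_i\sim P_Y$, and $X,U,Y_1,Y_2,\dots$ are independent. Then there is an index $K=K(X,S)$ with
$$(X,Y_K)\sim P_{XY},\qquad \mathbb E\ell_K\le\lambda I+C .$$

*Proof.* A *rule* is a sequence $\kappa=(\kappa_i)$ of nonnegative measurable functions of $(X,Y_1,Y_2,\dots)$ that sum to $1$ almost surely. Using $U$, it selects $K=i$ with probability $\kappa_i$. Its cost is $\sum_i\ell_i\mathbb E\kappa_i$.

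Each $(X,Y_i)$ has law $\nu=P_X\times P_Y$, so $(X,Y_K)$ has a density $\sigma_\kappa\in L^1(\nu)$. Consider the convex set
$$\mathcal C=\{(\sigma_\kappa,z):\ \kappa\text{ is a rule of cost at most }z\}\subset L^1(\nu)\times\mathbb R .$$
We must show that $(r,z_0)\in\mathcal C$, where $z_0=\lambda I+C$.

*The set $\mathcal C$ is closed.* Suppose that $(\sigma_{\kappa^n},z_n)\to(\sigma,z)$, where $\kappa^n$ has cost at most $z_n$. Along a diagonal subsequence, each $\kappa_i^n$ converges weakly in $L^2$ to some $\kappa_i$. Then $\kappa_i\ge0$ and $\sum_i\kappa_i\le1$, and Fatou's lemma gives $\sum_i\ell_i\mathbb E\kappa_i\le z$.

The tails satisfy $\sum_{i>j}\mathbb E\kappa_i^n\le z_n/\ell_j$, so they vanish uniformly in $n$ as $j\to\infty$. Therefore, for every bounded measurable $\phi$,
$$\sum_i\mathbb E[\kappa_i\,\phi(X,Y_i)]=\lim_n\int\phi\,\sigma_{\kappa^n}\,d\nu=\int\phi\,\sigma\,d\nu .$$
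Taking $\phi=1$ shows that $\kappa$ is a rule. Taking general $\phi$ shows that $\sigma_\kappa=\sigma$.

*Separation.* Suppose that $(r,z_0)\notin\mathcal C$. By Hahn–Banach there are a bounded measurable $\phi$, a real $\theta$ and $\eta>0$ such that
$$\theta z-\int\phi\sigma\,d\nu\ge\theta z_0-\int\phi r\,d\nu+\eta\qquad\text{for all }(\sigma,z)\in\mathcal C. \tag{14}$$
Since $z$ can be arbitrarily large, $\theta\ge0$. Since $z\ge0$ on $\mathcal C$, we may increase $\theta$ slightly at the price of halving $\eta$. After rescaling we may therefore assume $\theta=1$.

Let $K$ be the least maximizer of $\phi(X,Y_i)-\ell_i$. This rule has finite cost because $\phi$ is bounded. Apply (13) conditionally on $X$, with $R_i=e^{\phi(X,Y_i)/\lambda}$, and then the Donsker–Varadhan inequality:
$$\mathbb E[\ell_K-\phi(X,Y_K)]\le C-\lambda\,\mathbb E\ln\int e^{\phi(X,y)/\lambda}P_Y(dy)\le C+\lambda I-\int\phi r\,d\nu .$$
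This contradicts (14). $\blacksquare$

We will verify (13) using the following comparison.

**Lemma 5.** Let $M$ be admissible, with distribution function $w$. Suppose that $w(t)\le\tilde w(t)e^{D(t)}$ for all $t>0$. Then, provided the integrals converge absolutely,
$$-\mathbb E\ln M\le\int_0^\infty\big(\tilde w(t)-\mathbf 1_{t>1}\big)\frac{dt}t+\mathbb E\int_M^\infty D(t)\frac{dt}t .$$

*Proof.* We have $-\mathbb E\ln M=\int_0^\infty(w-\mathbf 1_{t>1})\,dt/t$ and $\tilde w\ge we^{-D}\ge w-wD$. By Fubini, $\int_0^\infty wD\,dt/t=\mathbb E\int_M^\infty D\,dt/t$. $\blacksquare$

## 5. A sharp inequality for discounted maxima

Put $b_i=e^{\beta_i}$, so that $b_1=1$, $b_2=4$ and $b_3=27/4$.

**Proposition 6.** Let $R$ be admissible, let $R_1,R_2,\dots$ be independent copies, and let $M=\max_iR_i/b_i$. Then
$$\ln\mathbb ER-\mathbb E\ln M\le c .$$

The proof replaces the indices $i\ge2$ by a continuum. The resulting problem has value at most $c$ minus an explicit nonnegative slack. We then show that this slack exceeds the error made in the replacement.

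Take $R$ independent of $M$. Write
$$F(t)=\mathbb P(R\le t),\qquad p=1-F,\qquad w(t)=\mathbb P(M\le t)=\prod_iF(b_it),$$
$$a=e^{-u}=\frac1{1+eu},\qquad h(x)=\frac{1-e^{-x}}x=\int_0^1e^{-xz}dz .$$
Note that $h(u)=ea$. Define
$$v(t)=\mathbb E\Big(\frac R{et}-1\Big)_+=\int_1^\infty p(ezt)\,dz .$$
The claimed inequality is invariant under scaling $R$, so we may assume $v(1)=u$. Since $tv(t)=\int_t^\infty p(es)\,ds$ is nonincreasing,
$$v(t)\ge u/t\quad(t\le1),\qquad v(t)\le u/t\quad(t\ge1). \tag{15}$$
The function $F$ vanishes near $0$, and $p$ and $v$ vanish for large $t$. Hence the integrals below converge absolutely.

### Step 1. Replacing the indices $i\ge2$

Let $L(t)=\sum_{i\ge2}p(b_it)$. Then $w\le Fe^{-L}$. Apply Lemma 5 with $\tilde w=Fe^{-v}$ and $D=v-L$. Since $\int_s^\infty p(bt)\,dt/t=\mathbb E\ln_+(R/(bs))$, we obtain
$$-\mathbb E\ln M\le\int_0^\infty\big(Fe^{-v}-\mathbf 1_{t>1}\big)\frac{dt}t+\mathbb E\,\Delta(R/M), \tag{16}$$
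where
$$\Delta(s)=\int_1^\infty\ln_+\frac s{ez}\,dz-\sum_{i\ge2}\ln_+\frac s{b_i}.$$
We claim that
$$\Delta(s)\le\delta_0\mathbf 1_{s>e},\qquad\delta_0:=4/e-\ln4<0.0853. \tag{17}$$

For $s\le e$ we have $\Delta(s)=0$. Suppose $x=s/e>1$. The integral then equals $x-\ln s$. For every integer $j\ge1$, the sum is at least $(j-1)\ln s-j\ln j$. Hence
$$\Delta(s)\le x-j-j\ln(x/j)=\int_j^x(1-j/z)\,dz .$$
For $x\le4/e$ take $j=1$, and for $4/e\le x\le2$ take $j=2$. In both cases the bound is largest at $x=4/e$, where it equals $\delta_0$. For $x\ge2$ take the nearest integer $j$. The bound is then at most $(x-j)^2/4\le1/16<\delta_0$. This proves (17).

### Step 2. Extracting the slack

The function $v$ is locally Lipschitz, and $-tv'(t)=v(t)+p(et)$ almost everywhere. Therefore
$$\operatorname{Ein}(u)=\int_1^\infty h(v)(-v')\,dt=\int_1^\infty\big[1-e^{-v(t)}+p(et)h(v(t))\big]\frac{dt}t .$$
It follows that the integral in (16) equals
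$$-\operatorname{Ein}(u)+\int_0^1Fe^{-v}\frac{dt}t-\int_1^\infty pe^{-v}\frac{dt}t+\int_1^\infty p(et)h(v(t))\frac{dt}t .$$
Also, $\mathbb ER=eu+\mathbb E\min(R,e)$. The tangent to $\ln$ at the point $1+eu=e^u$ gives
$$\ln\mathbb ER\le u+a\big(\mathbb E\min(R,e)-1\big).$$
Combining these facts with (16), (17) and Fubini,
$$\ln\mathbb ER-\mathbb E\ln M\le c-\mathbb E\,m_v(R)+\delta_0\,\mathbb P(R>eM), \tag{18}$$
where, with the convention $\int_1^\rho=-\int_\rho^1$ for $\rho<1$,
$$m_v(\rho)=\int_1^\rho e^{-v(t)}\frac{dt}t-a\big(\min(\rho,e)-1\big)-\int_1^{\max(1,\rho/e)}h(v(t))\frac{dt}t .$$

Let $m(\rho)$ be the same expression with $u/t$ in place of $v(t)$. We claim that
$$m_v(\rho)\ge m(\rho)\qquad\text{for all }\rho>0. \tag{19}$$
For $\rho\le e$ this is immediate from (15). For $\rho>e$, put $k(x)=h(x)-e^{-x}=-xh'(x)$ and write
$$m_v(\rho)=\int_{\rho/e}^\rho e^{-v(t)}\frac{dt}t-\int_1^{\rho/e}k(v(t))\frac{dt}t-a(e-1). \tag{20}$$
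We have
$$k'(x)=e^{-x}\Big(1-\frac{e^x-1-x}{x^2}\Big).$$
The fraction is increasing for $x>0$, and at $x=u$ it equals $(e-1)/u<1$. So $k$ is increasing on $[0,u]$. Now (15) and (20) give (19).

### Step 3. Lower bounds on the slack

The function $m$ does not depend on $R$. Put $f(t)=e^{-u/t}/t$. From the definition of $m$, and from (20) with $h(u)=ea$,
$$m(\rho)=\int_1^\rho(f(t)-a)\,dt\qquad(\rho\le e), \tag{21}$$
$$m(\rho)=a+\int_0^1\exp(-ye^{-z})\,dz-h(y),\quad y=\frac{eu}\rho\qquad(\rho\ge e). \tag{22}$$
We use the following values, rounded to five decimals.

| $a=f(1)$ | $f(5/6)$ | $f(1.4)$ | $f(1.8)$ | $f(e)$ |
|---|---|---|---|---|
| 0.17364 | 0.14681 | 0.20453 | 0.21004 | 0.19319 |

| $e^{-u/2}$ | $e^{-u/(2\sqrt e)}$ | $e^{-u/(2e)}$ | $h(u/2)$ |
|---|---|---|---|
| 0.41670 | 0.58804 | 0.72467 | 0.66633 |

*Monotonicity.* The function $f$ increases on $(0,u]$ and decreases afterwards, and $f(e)>f(1)=a$. So $f\le a$ on $(0,1]$ and $f\ge a$ on $[1,e]$.

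For $\rho>e$ we have $\rho\,m'(\rho)=e^{-y/e}-h(y)$, with $0<y<u$. The function $h(y)e^{y/e}=\int_0^1e^{y(1/e-z)}dz$ is convex. It equals $1$ at $y=0$ and $a/f(e)<1$ at $y=u$. Hence $m'(\rho)\ge0$.

Thus $m$ is nonincreasing on $(0,1]$ and nondecreasing on $[1,\infty)$. Since $m(1)=0$, we have $m\ge0$.

*Four values.* Since $f''(t)=e^{-u/t}(2t^2-4ut+u^2)/t^5$, the function $f$ is concave on $[u-u/\sqrt2,\,u+u/\sqrt2]$. This interval contains $[2/3,e]$. The integrand in (22) is concave in $z$ when $y\le1$, and in particular when $y=u/2$.

For a concave function, the midpoint rule overestimates the integral and the trapezoid rule underestimates it. Therefore
$$\begin{aligned}
m(2/3)&\ge\tfrac13\big(a-f(5/6)\big)>0.008,\\
m(1.8)&\ge0.4\big(f(1.4)-a\big)+0.2\big(f(1.8)-a\big)>0.019,\\
m(e)&\ge0.019+\tfrac{e-1.8}2\big(f(1.8)+f(e)-2a\big)>0.044,\\
m(2e)&\ge a+\tfrac14\big(e^{-u/2}+2e^{-u/(2\sqrt e)}+e^{-u/(2e)}\big)-h(u/2)>0.086 .
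\end{aligned}$$
On the other hand, $\delta_0e^{-3u/2}<0.007$, $\delta_0e^{-u}<0.015$ and $\delta_0e^{-u/2}<0.036$. Since $2e/3>1.8$, we conclude that
$$m(2/3)>\delta_0e^{-3u/2},\quad m(2e/3)>\delta_0e^{-u},\quad m(e)>\delta_0e^{-u/2},\quad m(2e)>\delta_0. \tag{23}$$

### Step 4. The slack exceeds the error

Jensen's inequality gives $b_i\le e(i-\frac12)$, so $\#\{i:b_i<s\}\ge(s/e-\frac12)_+$. For $t\le2$, it follows that
$$\sum_{i\ge1}p(b_it)\ge\mathbb E\Big(\frac R{et}-\frac12\Big)_+\ge\frac1t\,\mathbb E\Big(\frac Re-1\Big)_+=\frac ut .$$
Omitting the index $i=1$ reduces the count by at most one. So, similarly,
$$L(2/3)\ge\mathbb E\Big(\frac{3R}{2e}-\frac32\Big)_+=\frac{3u}2 .$$
Hence
$$w(2/3)\le F(2/3)e^{-3u/2},\qquad w(1)\le e^{-u},\qquad w(2)\le e^{-u/2}. \tag{24}$$

Split according to whether $M\le2/3$. Since $R$ and $M$ are independent,
$$\delta_0\,\mathbb P(R>eM)\le\delta_0w(2/3)+\mathbb E\big[\delta_0w(R/e);\ R>2e/3\big].$$
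By (23), (24) and the monotonicity of $m$, the first term satisfies
$$\delta_0w(2/3)\le m(2/3)F(2/3)\le\mathbb E[m(R);\ R\le2/3].$$
For the second term, we have $\delta_0w(\rho/e)\le m(\rho)$ for every $\rho>2e/3$:

- If $2e/3<\rho\le e$, then $\delta_0w(\rho/e)\le\delta_0e^{-u}<m(2e/3)\le m(\rho)$.
- If $e<\rho\le2e$, then $\delta_0w(\rho/e)\le\delta_0e^{-u/2}<m(e)\le m(\rho)$.
- If $\rho>2e$, then $\delta_0w(\rho/e)\le\delta_0<m(2e)\le m(\rho)$.

Since $m\ge0$, we obtain $\delta_0\mathbb P(R>eM)\le\mathbb E\,m(R)$. Together with (18) and (19), this proves Proposition 6. $\blacksquare$

## 6. Proof of Theorem 2

**Upper bound.** Proposition 6 is exactly (13) with $\lambda=1$, $\ell_i=\beta_i$ and $C=c$. Lemma 4 gives a representation $Y=Y_K$ with $\mathbb E\beta_K\le I+c$.

Given $S$, replace $K$ by the least index that produces the same value of $Y$. This does not increase $\beta_K$, and it labels the values of $Y$ by distinct positive integers. Among such labelings, the expectation of $\beta$ is smallest when the values are ranked by decreasing probability. Thus $\Lambda(Y|S)\le\mathbb E\beta_K\le I+c$.

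**Optimality.** Take the test channel in which $R=eu/\delta$ with probability $\delta\in(0,1)$, and $R=1$ otherwise. In (7), put $\lambda=1$ and $\ell_y(S)=\beta_i$, where $i$ is the rank of $y$ under $P_{Y|S}$, with ties broken by index. Then $\mathbb E\ell_Y(S)=\Lambda(Y|S)$.

The $R_y$ are i.i.d. given $S$, so the last expectation in (7) is at most $\mathbb E\ln M$, where $M=\max_{i\ge1}R_i/b_i$. By (6),
$$c_{\rm n}^*\ge\ln\mathbb ER-\mathbb E\ln M .$$

Let $G$ be the first index with $R_G=eu/\delta$. It is geometric with parameter $\delta$. By the integral formula for $\beta_i$ and Jensen's inequality,
$$\ln M\le\ln_+\frac{eu}{\delta b_G}\le\int_{G-1}^G\ln_+\frac u{\delta z}\,dz .$$
Take expectations and let $\delta\to0$. Dominated convergence and integration by parts give
$$\mathbb E\ln M\le\int_0^u(1-\delta)^{\lfloor x/\delta\rfloor}\ln\frac ux\,dx\ \longrightarrow\ \int_0^ue^{-x}\ln\frac ux\,dx=\operatorname{Ein}(u).$$
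Also $\ln\mathbb ER\to\ln(1+eu)=u$. Hence $c_{\rm n}^*\ge u-\operatorname{Ein}(u)=c$. $\blacksquare$

## 7. Proof of Theorem 3

Put $d_1=\varepsilon$ and $d_i=i-1$ for $i\ge2$. For $x>\varepsilon$ we have $\#\{i:d_i<x\}=\lceil x\rceil\ge x$. Hence, for all $s>0$,
$$\sum_i\ln_+\frac s{d_i}=\int_0^s\#\{i:d_i<x\}\frac{dx}x\ge s-\varepsilon. \tag{25}$$

Let $R$ be admissible with $\mathbb ER=1$. Let $M=\max_iR_i/d_i$, independent of $R$, and put $L(t)=\sum_i\mathbb P(R>d_it)$. Then $\mathbb P(M\le t)\le e^{-L(t)}$.

Apply Lemma 5 with $D(t)=1/t-L(t)$ and $\tilde w(t)=e^{-1/t}$, which is the distribution function of $1/W$. By (25),
$$-\mathbb E\ln M\le-\gamma+\mathbb E\Big[\frac RM-\sum_i\ln_+\frac R{Md_i}\Big]\le\varepsilon-\gamma .$$
By scaling, $\ln\mathbb ER-\mathbb E\ln M\le\varepsilon-\gamma$ for every admissible $R$.

Now put $A=\varepsilon^{-\lambda}+\zeta(\lambda)$. The numbers $q_i=d_i^{-\lambda}/A$ form a nonincreasing probability vector. The costs $\ell_i=-\ln q_i$ satisfy (13) with $C=\lambda(\varepsilon-\gamma)+\ln A$. Lemma 4 and the inequality $H(K)\le\mathbb E[-\ln q_K]$ give (5).

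For large $I$, take $\lambda=1+1/I$ and $\varepsilon=I^{-1/2}$. Then $A=I+\sqrt I+O(1)$, so
$$H_{\rm u}^*\le I+\ln I+1-\gamma+2I^{-1/2}+O(1/I).$$
The matching lower bound on the worst case follows from $H_{\rm u}^*\ge H_{\rm c}^*$ and Theorem 1.

Finally, [1] proves that, in bits and for every $\eta>0$,
$$H_{\rm u}^*\le\Lambda_{\rm n}^*+\log_2\Big(1+\frac{\Lambda_{\rm n}^*}{e\eta}\Big)+\eta .$$
Substituting $\Lambda_{\rm n}^*<I+0.785$ from Theorem 2 and $\eta=0.77$ gives $H_{\rm u}^*<I+\log_2(I+2.9)+0.5$. $\blacksquare$
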